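\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fN}{\mathfrak N}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Swan's question via countable rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Popescu's theorem that every regular local ring is a filtered inductive limit of regular local rings essentially of finite type over $\ZZ$. The point is that a countable ramified regular local ring is a hypersurface in an unramified one.
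\end{abstract}

\maketitle

\section*{Introduction}

Many statements about regular rings pass to filtered inductive limits, and are more accessible for rings of geometric origin. The Bass--Quillen Conjecture is one of them, and it led Swan to the following question (see \cite{P3} for the history).

\begin{Question}[Swan]
Can every regular local ring $(R,\mm,k)$ be written as a filtered inductive limit of regular local rings essentially of finite type over $\ZZ$?
\end{Question}

Let $p$ be the characteristic of $k$. In 1989 Popescu \cite[Theorem 3.1]{P2} deduced a positive answer from General N\'eron Desingularization when $R$ contains a field, when $p\notin\mm^2$, and when $R$ is excellent and Henselian. If $0\neq p\in\mm^2$, the map $\ZZ\to R$ is not regular and desingularization does not apply to it. Popescu settled this ramified case thirty years later.

\begin{Theorem}[Popescu {\cite[Theorem 17]{P3}}]\label{pop}
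Swan's question has a positive answer for all regular local rings.
\end{Theorem}

The theorem is used, for example, in recent work on isotropy of quadratic forms \cite{T}. The only earlier proof we know is the one in \cite{P3}. It needs both the desingularization theorem and technical steps from its proof. It shrinks the non-smooth locus one prime at a time, inside an induction on $\dim R$ which has to be run for nilpotent thickenings of $R$.

Here we reduce the ramified case directly to the case $p\notin\mm^2$. It is easy to see that $R$ may be taken countable. We show that then
$$R\cong S/(p-b),\qquad S \mbox{ regular local},\quad p\notin\mm_S^2,\quad b\in\mm_S^2$$
(Theorem \ref{hyp}), just as for complete rings. To find $S$, we write $R=P/I$ with $P$ a polynomial ring over $\ZZ$, choose a minimal system of generators of $I/I^2$, impose all of these equations but one, and complete along $I$. Theorem \ref{pop} follows at once (Theorem \ref{main}). The statement about thickenings in \cite[Theorem 17]{P3} is then a formal consequence (Theorem \ref{nil}).

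Beyond textbook commutative algebra, we use the first properties of Andr\'e--Quillen homology and the statement of General N\'eron Desingularization over $\ZZ$. No result of \cite{P3} is used.

Two of the steps have predecessors. Lemma \ref{basis} follows from the theory of Mittag-Leffler modules of Raynaud and Gruson \cite{RG} and Kaplansky's theorem \cite{K}. Our direct proof adapts Kaplansky's argument, using the content ideals of Ohm and Rush \cite{OR} (compare \cite[Corollary 3.4.32]{DET}). Heitmann and Jorgensen \cite{HJ} used an inverse limit of thickenings to present a one-dimensional complete intersection domain as a quotient of a regular local ring, though they obtain the thickenings differently.

\section{Countable regular local rings}

Regular rings are Noetherian, but other local rings need not be. We write $\mm_A$ for the maximal ideal of a local ring $A$. Inductive systems of local rings are understood to have local transition maps.

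We first recall our two tools. A morphism of Noetherian rings is {\em regular} if it is flat with geometrically regular fibers.

\begin{Theorem}[General N\'eron Desingularization, Popescu \cite{P1}; see also \cite{S}]\label{gnd}
If $A\to A'$ is a regular morphism of Noetherian rings, then $A'$ is a filtered inductive limit of smooth $A$-algebras.
\end{Theorem}

Only the following well known case is needed.

\begin{Corollary}\label{unr}
Let $S$ be a regular local ring such that $\mm_S^2$ contains no prime number. Then $S$ is a filtered inductive limit of smooth $\ZZ$-algebras, and also of essentially smooth local $\ZZ$-algebras.
\end{Corollary}

\begin{proof}
The domain $S$ has characteristic zero, so it is flat over $\ZZ$. The fibers are regular, hence geometrically regular because prime fields are perfect. Apply Theorem \ref{gnd}. For the last assertion, localize each smooth algebra at the preimage of $\mm_S$.
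\end{proof}

For a ring morphism $A\to B$ and a $B$-module $M$, let $H_n(A,B,M)$ denote Andr\'e--Quillen homology. It is functorial and has the following properties \cite{An}.

\begin{enumerate}
\item[(a)] As a functor of $M$, it commutes with filtered inductive limits and takes short exact sequences to long exact sequences.
\item[(b)] For $A\to B\to C$ and a $C$-module $M$, there is an exact sequence
$$H_{n+1}(B,C,M)\to H_n(A,B,M)\to H_n(A,C,M)\to H_n(B,C,M).$$
\item[(c)] If $B=A/I$, then $H_1(A,B,M)\cong I/I^2\otimes_B M$ naturally.
\item[(d)] It vanishes for $n\geq1$ if $B$ is a filtered inductive limit of smooth $A$-algebras, for instance a localization. It vanishes for $n\geq 2$ if $B$ is the quotient of $A$ by a regular sequence, or if $A\to B$ is a field extension.
\end{enumerate}

The next lemma is standard.

\begin{Lemma}\label{aq}
Let $P\to R\to R'$ be ring morphisms, where $R$ and $R'$ are regular rings. Then $H_1(P,R,M)\to H_1(P,R',M)$ is injective for every $R'$-module $M$.
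\end{Lemma}

\begin{proof}
By (b) it suffices to show that $H_n(R,R',M)=0$ for all $n\geq 2$. Let $\mathcal M$ be the class of $R'$-modules with this property. By (a) it is closed under extensions, filtered inductive limits and kernels of surjections.

A morphism from a regular ring to a field is the composite of a localization, a quotient by a regular sequence and a field extension. By (b) and (d), it has no homology in degrees $\geq2$. Hence, for a residue field $L=k(\qq)$ of $R'$, the exact sequence
$$H_{n+1}(R',L,L)\to H_n(R,R',L)\to H_n(R,L,L)$$
shows that $L\in\mathcal M$. A finitely generated submodule of $k(\qq)/(R'/\qq)$ has a finite filtration with factors $R'/\qq'$ for primes $\qq'\supsetneq\qq$. So Noetherian induction gives $R'/\qq\in\mathcal M$ for all primes $\qq$, and therefore $\mathcal M$ contains every module.
\end{proof}

Now let $(R,\mm,k)$ be a countable regular local ring such that $\mm^2$ contains a prime number $p$, and let $\hat R$ be its completion. Choose a surjection
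$$P=\ZZ[X]\to R,\qquad X=(X_1,X_2,\ldots).$$
Let $I$ be its kernel and $\nn$ the preimage of $\mm$.

\begin{Lemma}\label{pure}
For $F=I/I^2$ there exist a free $\hat R$-module $G$ and an $R$-linear map $u:F\to G$ such that
\begin{equation}\tag{$*$}
F\otimes_RM\to G\otimes_{\hat R}M\ \mbox{ is injective for every $\hat R$-module $M$.}
\end{equation}
\end{Lemma}

\begin{proof}
By Cohen's structure theorem \cite[\S 29]{M}, $\hat R$ is a quotient of $Q=\Lambda[[T_1,\ldots,T_d]]$, where $d=\dim R$ and $\Lambda$ is a complete discrete valuation ring with uniformizer $p$. The kernel is a prime of height one, so it is generated by one element $f\neq0$. The maps from $Q$ and $P$ to $\hat R$ define a surjection $Q[X]\to\hat R$. Its kernel is
$$K=(f,X_1-q_1,X_2-q_2,\ldots)$$
for some $q_i\in Q$, and $G=K/K^2$ is free over $\hat R$ on these generators. Let $u$ be induced by $I\subset K$. By (c), the map in $(*)$ is the composite
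$$H_1(P,R,M)\to H_1(P,\hat R,M)\to H_1(Q[X],\hat R,M).$$
The first arrow is injective by Lemma \ref{aq}. By Corollary \ref{unr} applied to $Q$, the ring $Q[X]=Q\otimes_{\ZZ}P$ is a filtered inductive limit of smooth $P$-algebras. Thus $H_1(P,Q[X],M)=0$, and the second arrow is injective by (b).
\end{proof}

\begin{Lemma}\label{basis}
Let $F$ be any countably generated $R$-module with an $R$-linear map $u$ to a free $\hat R$-module $G$ satisfying $(*)$. Then every $e_0\in F\setminus\mm F$ extends to a finite or infinite system of generators $e_0,e_1,\ldots$ of $F$ which is linearly independent in $F/\mm F$.
\end{Lemma}

\begin{proof}
For an $R$-module $N$, the maps
$$F\otimes_RN\to F\otimes_RN\otimes_R\hat R\to G\otimes_RN$$
are injective, by faithful flatness and $(*)$. As $G$ is flat over $R$, it follows that $F$ is flat.

We claim that each $z\in F$ is a linear combination of finitely many elements which are independent in $F/\mm F$. Let $\fc\subset\hat R$ be the ideal generated by the coordinates of $u(z)$ in a basis of $G$, and set $\fa=\fc\cap R$. The maps
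$$F/\fa F\to F\otimes_R\hat R/\fc\to G/\fc G$$
are injective, by the flatness of $F$ and $(*)$. Hence $z\in\fa F$. Moreover $\fa$ is the smallest ideal with this property: if $z\in\fb F$, then $\fc\subset\fb\hat R$, and so $\fa\subset\fb\hat R\cap R=\fb$.

Write $z=\sum_{j=1}^ra_jy_j$, where $a_1,\ldots,a_r$ generate $\fa$ minimally and $y_j\in F$. Suppose that the $y_j$ are dependent in $F/\mm F$, say $y_r\in\sum_{j<r}c_jy_j+\mm F$. Then $z\in\fb F$ for
$$\fb=(a_1+c_1a_r,\ldots,a_{r-1}+c_{r-1}a_r)+\mm a_r\subset\fa.$$
So $\fa=\fb$, and by Nakayama's lemma $\fa$ has $r-1$ generators. This contradiction proves the claim.

Now let $e_0,\ldots,e_n\in F$ be independent in $F/\mm F$. By $(*)$ for $M=k$, the $u(e_i)$ are independent in $G/\mm G$. They lie in a finite free summand of $G$, so they are part of a basis of $G$. The induced map
$$F'=F\Big/\sum_iRe_i\longrightarrow G\Big/\sum_i\hat Ru(e_i)$$
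thus has a free target. It satisfies $(*)$, because we have only divided both sides of $(*)$ by the image of $M^{n+1}$. Given $z\in F$, apply the claim to its class in $F'$ and lift the resulting elements to $F$. This extends $e_0,\ldots,e_n$ to a finite system, independent in $F/\mm F$, whose span contains $z$. Starting from $e_0$, we do this in turn for each of countably many generators $z$ of $F$.
\end{proof}

\begin{Theorem}\label{hyp}
Let $(R,\mm,k)$ be a countable regular local ring and $p\in\mm^2$ a prime number. Then $R\cong S/(p-b)$ for some regular local ring $S$ with $p\in\mm_S\setminus\mm_S^2$ and some $b\in\mm_S^2$.
\end{Theorem}

\begin{proof}
Keep the above notation, and let $P_N$ be the localization of $\ZZ[X_1,\ldots,X_N]$ at the contraction of $\nn$. Both $P_N$ and $P_N/(p)$ are regular, so $p\notin\mm_{P_N}^2$ for all $N$. Hence $p\notin\nn^2$. Since $p\in\mm^2$, there is $g_0\in I$ with $g_0\equiv p$ modulo $\nn^2$; in particular $g_0\notin\nn I$. By Lemmas \ref{pure} and \ref{basis} there are $g_1,g_2,\ldots\in I$ such that
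$$I=(g_0,g_1,g_2,\ldots)+I^2$$
and $g_0,g_1,\ldots$ are independent in $I/\nn I$. They remain independent in $\nn/\nn^2$, because $I/\nn I\to\nn/\nn^2$ is injective by (c) and Lemma \ref{aq} with $R'=M=k$.

Set $B=P_{\nn}/(g_1,g_2,\ldots)$, leaving out $g_0$. This is a filtered inductive limit of the rings $P_N/(g_1,\ldots,g_r)$, where $g_1,\ldots,g_r\in \ZZ[X_1,\ldots,X_N]$. These are regular local rings, since $g_1,\ldots,g_r$ are independent in $\mm_{P_N}/\mm_{P_N}^2$. Passing to the limit, we get
\begin{equation}\label{sym}
\Sym_k(\mm_B/\mm_B^2)\cong\gr_{\mm_B}B.
\end{equation}
Let $t\in B$ be the image of $g_0$. By the independence of the $g_i$, the common class of $t$ and $p$ in $\mm_B/\mm_B^2$ is not zero.

Put $J=IB$ and $S=\varprojlim B/J^n$. We have $B/J=R$ and $J=tB+J^2$, so $J^n=t^nB+J^{n+1}$ for all $n$. Hence every element in the kernel of the surjection $S\to B/J^n$ is a convergent series $\sum_{i\geq n}\beta_it^i$ with $\beta_i\in B$, and so belongs to $t^nS$. Therefore
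$$S/t^nS=B/J^n\quad\mbox{for all } n.$$
In particular $S$ is $t$-adically complete and $S/tS=R$, so $S$ is local. It is Noetherian by \cite[Corollary 10.25]{AM}, since $\gr_{tS}S$ is generated over $R$ by one element.

The last displayed equality also gives $S/\mm_S^n=B/\mm_B^n$ for all $n$. By (\ref{sym}), $\gr_{\mm_S}S$ is a polynomial ring over $k$ on generators of degree one, so $S$ is regular. Taking $n=2$, we see that $p\notin\mm_S^2$ and $b=p-t\in\mm_S^2$.
\end{proof}

\section{Arbitrary regular local rings}

We need two routine lemmas. The first is a L\"owenheim--Skolem argument, and the second is a local form of \cite[Lemma 1.5]{S}.

\begin{Lemma}\label{count}
Every countable subset of a regular local ring $(R,\mm)$ lies in a countable regular local subring $R'$ such that $\mm_{R'}^n=\mm^n\cap R'$ for all $n$.
\end{Lemma}

\begin{proof}
Let $R_0$ be the subring generated by the given set and a regular system of parameters $x=(x_1,\ldots,x_d)$ of $R$. Given $R_j$, consider the equations $a_0=a_1Y_1+\cdots+a_rY_r$ with coefficients in $R_j$ which are solvable in $R$. Adjoin one solution of each to obtain $R_{j+1}$. Then $R'=\bigcup_jR_j$ is countable, and $\fa R\cap R'=\fa$ for every ideal $\fa$ of $R'$.

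It follows that $R'$ is Noetherian, that the elements of $R'\setminus\mm$ are units of $R'$, and that $\mm^n\cap R'=(x)^nR'$. The ideals $(x_1,\ldots,x_i)R'$, $0\leq i\leq d$, are distinct, and they are prime because they are contracted from primes of $R$. So $\dim R'\geq d$ and $R'$ is regular.
\end{proof}

\begin{Lemma}\label{crit}
Let $\fN$ be a Noetherian ring, $A$ a local $\fN$-algebra, and $\mathcal S$ a class of local $\fN$-algebras essentially of finite type. The following are equivalent.
\begin{enumerate}
\item $A$ is a filtered inductive limit of members of $\mathcal S$.
\item Every local $\fN$-morphism $v:E\to A$, with $E$ local and essentially of finite type over $\fN$, is a composite of local $\fN$-morphisms $E\to D\to A$ with $D\in\mathcal S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume (1), and write $E$ as the localization of a finitely presented algebra $E_0$ at a prime. Then $E_0\to A$ factors through a term $D$ of the limit. Since $D\to A$ is local, $E_0\to D$ extends to a local map $E\to D$.

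Conversely, the pairs $(E,v)$ form an essentially small category. It is filtered, as one sees by localizing tensor products and taking coequalizers. Its inductive limit is $A$, because every element of $A$ is in the image of some $v$, and $E$ maps to the object $E/\Ker v$. By (2), every object maps to the full subcategory of pairs with $E\in\mathcal S$. This subcategory is therefore filtered and cofinal, which gives (1).
\end{proof}

We can now prove Theorem \ref{pop}, together with the description of the terms of the limit that Popescu points out in \cite{P4}.

\begin{Theorem}\label{main}
Every regular local ring $(R,\mm)$ is a filtered inductive limit of regular local rings essentially of finite type over $\ZZ$. If $\mm^2$ contains a prime number $p$, these rings can be taken of the form $C/(p-c)$, where $C$ is an essentially smooth local $\ZZ$-algebra, $p\in\mm_C$ and $c\in\mm_C^2$.
\end{Theorem}

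\begin{proof}
By Corollary \ref{unr} we may assume that $\mm^2$ contains a prime number $p$. Let $\mathcal S$ be the class of rings $C/(p-c)$ in the statement. They are regular, because $C$ is regular and $p\notin\mm_C^2$.

Suppose first that $R$ is countable, and write $R=S/(p-b)$ as in Theorem \ref{hyp}. By Corollary \ref{unr}, $S=\varinjlim C_i$ with $C_i$ local and essentially smooth over $\ZZ$. The element $b$ comes from $\mm_{C_{i_0}}^2$ for some $i_0$. Denoting by $c_i\in\mm_{C_i}^2$ the images of a chosen preimage, we get
$$R=\varinjlim_{i\geq i_0}C_i/(p-c_i).$$

In general, we check condition (2) of Lemma \ref{crit} with $\fN=\ZZ$. The ring $E$ is countable, so $v:E\to R$ factors by local maps through a subring $R'$ as in Lemma \ref{count}. As $p\in\mm_{R'}^2$, the countable case and Lemma \ref{crit} show that $E\to R'$ factors through a member of $\mathcal S$.
\end{proof}

\begin{Theorem}\label{nil}
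Let $\fN$ be a ring essentially of finite type over $\ZZ$ and $\Gamma=(\Gamma_1,\ldots,\Gamma_m)$ a system of elements of $\fN$. Let $A$ be a local $\fN$-algebra such that $R=A/\Gamma A$ is a regular local ring. Then $A$ is a filtered inductive limit of Noetherian local $\fN$-algebras $F_i$, essentially of finite type, for which $F_i/\Gamma F_i$ is regular local.
\end{Theorem}

\begin{proof}
Let $v:E\to A$ be as in Lemma \ref{crit}. By Theorem \ref{main} and Lemma \ref{crit} over $\ZZ$, the map $E/\Gamma E\to R$ factors by local maps through a regular local ring $D$ essentially of finite type over $\ZZ$. Then $D$ is also essentially of finite type over $E/\Gamma E$, so
$$D=(D_0)_{\pp},\qquad D_0=E[Y]/(\Gamma,h_1,\ldots,h_r),$$
where $Y$ is a finite system of variables and $\pp$ is the preimage of $\mm_R$.

We lift the equations by adding variables, a standard device which also appears in \cite{P3}. Lift the image of $Y$ in $R$ to a system $y$ in $A$. Then $h_i(y)=\sum_j\Gamma_jz_{ij}$ for some $z_{ij}\in A$. Thus $Y\mapsto y$, $Z_{ij}\mapsto z_{ij}$ extends $v$ to a map
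$$E[Y,Z]\Big/\Big(h_i-\sum_j\Gamma_jZ_{ij}:\ 1\leq i\leq r\Big)\longrightarrow A.$$
Let $F$ be the localization of its source at the preimage of $\mm_A$. Then $F/\Gamma F$ is the localization of $D_0[Z]$ at a prime lying over $\pp$. So it is a local ring of $D[Z]$, and hence regular. Since $v$ factors through $F$, Lemma \ref{crit} ends the proof.
\end{proof}

\begin{Remark}
For $\fN=\ZZ_{(p)}[\Gamma]/(\Gamma_1^{s_1},\ldots,\Gamma_m^{s_m})$, Theorem \ref{nil} gives the first assertion of \cite[Theorem 17]{P3}; the second assertion is contained in Theorem \ref{main}. The assumptions made there that $A$ is Noetherian and flat over $\fN$ are not needed.
\end{Remark}

\end{document}
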